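\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Long--Morton theorem for free groups]{A Long--Morton theorem for free groups\\ and the failure of Fathi's bound}
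\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be a Dehn twist of a free group of rank $r\geq 3$, and let $\phi$ be any outer automorphism. We prove that $\delta^n\phi$ is fully irreducible either for no $n$, or for all $n$ beyond a bound that is linear in the word length of $\phi$. The result extends to products of several twists. We also show that Fathi's universal bound for surfaces fails here: a finite set of exceptional exponents can have arbitrarily large diameter, and it can have at least $\lfloor r^2/4\rfloor$ elements.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a free group of finite rank $r\geq 3$, and proper free factors are understood to be nontrivial. An element of $\Out(F)$ is \emph{fully irreducible} if none of its nonzero powers fixes the conjugacy class of a proper free factor. It is \emph{atoroidal} if none of its nonzero powers fixes the conjugacy class of a nontrivial element. Fully irreducible elements are the counterparts in $\Out(F)$ of pseudo-Anosov mapping classes, and it is natural to ask which constructions of the latter carry over.

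One of the basic constructions is to compose with powers of a Dehn twist. Long and Morton \cite{LM} showed that if $f$ is a pseudo-Anosov map of a closed surface and $T$ is a Dehn twist, then $T^nf$ is pseudo-Anosov for all but finitely many $n$. Their argument rests on hyperbolic Dehn surgery. Fathi \cite{Fathi} gave a two-dimensional proof and a much stronger conclusion: the exceptions lie among seven consecutive integers, whatever the surface, the map and the curve. He also treated products of large powers of twists about a filling family of curves.

For free groups, Clay and Pettet \cite{CP1} proved that large powers of two Dehn twists whose splittings fill generate a free group whose elements are fully irreducible and atoroidal, apart from the conjugates of powers of the generators. G\"ultepe \cite{Gultepe} obtained fully irreducible elements from two twists that are far apart in the free factor complex, and Seo \cite{Seo} studied the groups generated by large powers of several twists. Clay and Pettet \cite{CP2} also showed that $\theta^n\phi$ is fully irreducible for large $n$ when $\theta$ is itself fully irreducible and atoroidal, under a further hypothesis on the pair. To our knowledge, whether the theorems of Long--Morton and Fathi hold in $\Out(F)$ has remained open, even for an elementary Nielsen transformation in the role of $T$.

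In this article we show that the first holds and the second does not. For a Dehn twist $\delta$ and an arbitrary $\phi\in\Out(F)$, either there is an obvious reason for every $\delta^n\phi$ to have a periodic proper free factor, or only finitely many do. We bound the exceptional exponents linearly in the word length of $\phi$, which is the best possible order, and we allow any number of twists. On the other hand, the exceptional exponents need not be close to one another, and their number has no bound that is independent of the rank.

\section{Statement of Results}\label{sec:results}

We write $[H]$ for the conjugacy class of a subgroup $H\leq F$. An element $g$ is \emph{root-free} if $\la g\ra$ is a maximal cyclic subgroup, and we then abbreviate $[\la g\ra]$ to $[g]$. Call $H$ \emph{admissible} if it is a proper free factor or a maximal cyclic subgroup. Admissible subgroups are finitely generated and closed under taking roots. The group $\Out(F)$ acts on the left on their conjugacy classes, and an element that does not fix $[H]$ is said to \emph{move} it.

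Let $\calA\sqcup\calB$ be a basis of $F$ with $\calB\neq\emptyset$, let $c$ be a cyclically reduced root-free word in $\calA$, and let $\eps\colon\calB^{\pm1}\to\{0,1\}$ be a function. Define $D\in\Aut(F)$ by
\begin{equation}\label{eq:twist}
D(a)=a\quad(a\in\calA),\qquad D(b)=c^{\eps(b)}\,b\,c^{-\eps(b^{-1})}\quad(b\in\calB^{\pm1}).
\end{equation}
If the outer class $\delta$ of $D$ has infinite order, we call it a \emph{Dehn twist} with \emph{twistor} $c$. By theorems of Shenitzer \cite{Shenitzer} and Swarup \cite{Swarup}, every nontrivial twist about a one-edge splitting of $F$ over $\BZ$ is a power of one of these; see \cite[Section~3.1]{CP1}.

Fix a finite generating set $\calS$ of $\Out(F)$, and let $|\phi|$ denote word length.

\begin{theorem}\label{thm:main}
Let $\delta_1,\dots,\delta_m$ be Dehn twists with twistors $c_1,\dots,c_m$. There is a computable constant $C=C(\delta_1,\dots,\delta_m,\calS)$ with the following property. Suppose that $\phi\in\Out(F)$ and that $[c_1],\dots,[c_m]$ lie in distinct $\la\phi\ra$--orbits. Put $G=\la\delta_1,\dots,\delta_m,\phi\ra$. Then either
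\begin{itemize}
\item[(i)] $G$ has a finite orbit of conjugacy classes of proper free factors, and so contains no fully irreducible element, or
\item[(ii)] $\delta_m^{n_m}\cdots\delta_1^{n_1}\phi$ is fully irreducible whenever $|n_i|\geq C(|\phi|+1)$ for all $i$.
\end{itemize}
In case \textup{(ii)} these elements are also atoroidal, unless $G$ has a finite orbit of nontrivial conjugacy classes of $F$.
\end{theorem}

A formula for $C$ appears in Section~\ref{sec:main}. The hypothesis on orbits prevents cancellations such as $\delta_2=\delta_1^{-1}$, and it is vacuous when $m=1$. For $\phi=1$, the theorem applies to any finite family of twists with distinct classes $[c_i]$.

For a single twist, define the \emph{exceptional set}
\[\calE(\delta,\phi)=\{\,n\in\BZ\mid \delta^n\phi\text{ is not fully irreducible}\,\}.\]

\begin{corollary}\label{cor:LM}
For a Dehn twist $\delta$ and any $\phi\in\Out(F)$, either $\calE(\delta,\phi)=\BZ$, or every $n\in\calE(\delta,\phi)$ satisfies $|n|<C(|\phi|+1)$. In particular, $\calE(\delta,\phi)$ is finite if $\phi$ is fully irreducible. There is an algorithm that computes $\calE(\delta,\phi)$.
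\end{corollary}

Our second theorem shows how far a finite exceptional set can be from Fathi's seven consecutive integers.

\begin{theorem}\label{thm:examples}
Let $I,J\subset\BZ$ be nonempty sets with $|I|+|J|=r$. There are an elementary Nielsen transformation $\delta$ and an element $\phi\in\Out(F)$ such that $\delta^n\phi$ fixes the conjugacy class of a primitive element for every $n\in I+J$, but is fully irreducible and atoroidal for all but finitely many $n$.
\end{theorem}

Thus finite exceptional sets have unbounded diameter in every rank $r\geq3$, and they can have at least $\lfloor r^2/4\rfloor$ elements. Replacing $\phi$ by $\delta^N\phi$ translates the exceptional set by $-N$. So these examples may be chosen with $\phi$ fully irreducible, and the linear bound in Corollary~\ref{cor:LM} cannot be replaced by a sublinear one. We do not know whether the cardinality of a finite exceptional set is bounded in terms of $r$ alone.

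To prove Theorem~\ref{thm:main}, we count how many times a periodic subgroup winds around a twistor. If $\delta_i$ moves the subgroup, this number is large just before or just after $\delta_i^{n_i}$ is applied (Section~\ref{sec:twist}). The main point is that large winding survives indefinitely, although each step of the iteration may remove some of it (Section~\ref{sec:persist}). A fixed admissible subgroup cannot wind many times around very long elements, and this gives a contradiction. We begin by deriving the other two results from Theorem~\ref{thm:main}.

\section{Exceptional exponents}\label{sec:examples}

The dichotomy in Corollary~\ref{cor:LM} is the case $m=1$ of Theorem~\ref{thm:main}. Full irreducibility is decidable by work of Kapovich \cite{Kapovich}; Clay, Mangahas and Pettet \cite{CMP} gave an algorithm with an a priori bound on its running time. To compute $\calE(\delta,\phi)$, test $\delta^N\phi$ for one $N\geq C(|\phi|+1)$. If it is not fully irreducible, the answer is $\BZ$. Otherwise, test the exponents $n$ with $|n|<N$.

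We turn to Theorem~\ref{thm:examples}. After translating $I$ and $J$ in opposite directions, write $I=\{a_1,\dots,a_p\}$ and $J=\{0,d_1,\dots,d_q\}$, where $p\geq1$ and $p+q=r-1$. Take a basis $\{c\}\sqcup\calB$ with $\calB=\{x_1,\dots,x_p,y_1,\dots,y_q\}$, and put $B=\la\calB\ra$. Choose a cyclically reduced word $w$ in $\calB$ that contains every reduced two-letter word in $\calB$ at least three times. Define three automorphisms, each fixing the basis elements not listed:
\[D\colon x_i\mapsto cx_i,\qquad
\alpha\colon x_i\mapsto c^{-a_i}x_i,\ \ y_j\mapsto y_jc^{-d_j},\qquad
\sigma\colon c\mapsto cw.\]
Then $D$ has the form \eqref{eq:twist}, with $\eps(b)=1$ exactly for $b\in\{x_1,\dots,x_p\}$. It is an elementary Nielsen transformation in the basis obtained by replacing $x_i$ with $x_1^{-1}x_i$ for $i>1$. Let $\delta$ and $\phi$ be the outer classes of $D$ and $\Phi=\alpha\sigma$. We have
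\[D^n\Phi(x_i)=c^{n-a_i}x_i,\qquad D^n\Phi(y_jx_i)=y_jc^{n-a_i-d_j}x_i,\]
so $D^n\Phi$ fixes a primitive element for every $n\in I+J$. By Theorem~\ref{thm:main}, it remains to show that $\la\delta,\phi\ra$ has no finite orbit of classes of admissible subgroups.

A pair $bb'$ of letters from $\calB^{\pm1}$ is \emph{balanced} if $\eps(b^{-1})=\eps(b')$. This condition is preserved by inverting the pair. The automorphism $D^n$ replaces a subword $bc^eb'$ by $bc^{e'}b'$, where $e'=e+n(\eps(b')-\eps(b^{-1}))$. Call an element of $F$ \emph{balanced} if all cyclically consecutive pairs of $\calB^{\pm1}$--letters in its cyclic word are balanced, ignoring the powers of $c$ between them. Since $\alpha^{\pm1}$ changes only these powers, $g$ is balanced if and only if $\alpha(g)$ is.

\begin{lemma}\label{lem:balanced}
If $g$ and $\Phi(g)$ are balanced, then $g$ is conjugate into $B$.
\end{lemma}

\begin{proof}
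Suppose not. After inverting $g$ if necessary, its cyclic word is $c^{e_1}u_1\cdots c^{e_l}u_l$, where $e_i=\pm1$, $e_1=1$, and the $u_i$ are possibly empty words in $\calB$. Indices are read modulo $l$. Then $\sigma(g)$ is conjugate to $c^{e_1}u_1'\cdots c^{e_l}u_l'$ with $u_i'\in B$. When $e_i=-e_{i+1}$, the element $u_i'$ is conjugate to $u_i\neq1$, so no letter $c^{\pm1}$ cancels. As $g$ and $\sigma(g)$ are balanced, the reduced words $u_1$ and $u_1'$ contain no unbalanced pair.

If $e_2=1$, then $u_1'=wu_1$. Hence $w=u_1'u_1^{-1}$ contains at most one unbalanced pair.

If $e_2=-1$, then $u_1'=wu_1w^{-1}$. Write $u_1=sus^{-1}$ and $u_1'=s'u's'^{-1}$ without cancellation, with $u$ and $u'$ cyclically reduced. The element $v=s'^{-1}ws$ conjugates $u$ to $u'$, so the vertex $v^{-1}$ lies on the axis of $u$. Hence $v$ is a subword of a power of $u$. Up to inversion, the only unbalanced pair that can occur in $v$ is the last letter of $u$ followed by its first. Since $w=s'vs^{-1}$, all but at most two of the occurrences of unbalanced pairs in $w$ agree up to inversion.

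Both conclusions are false. Indeed, for $b\in\calB-\{x_1\}$, the pairs $x_1x_1$ and $bx_1$ are unbalanced, are distinct up to inversion, and each occur three times in $w$.
\end{proof}

Suppose now that $\calO$ is a finite $\la\delta,\phi\ra$--orbit of classes of admissible subgroups, and let $[H]\in\calO$. If $H$ contains no conjugate of $c$, then every element of $H$ is balanced. To see this, note that the Stallings cores of the groups $D^n(H)$ are finite in number and contain no cycle labeled by a power of $c$. They therefore contain no long paths labeled by powers of $c$. But the cyclic word of $D^n(h)$ contains arbitrarily large powers of $c$ as $n$ varies if $h$ is unbalanced.

Next, $H$ cannot contain a conjugate of $c$. Otherwise $\Phi(H)$ contains a conjugate of the unbalanced element $\alpha(cw)$, and so, by the previous paragraph, also a conjugate of $c$. Then $\alpha^{-1}\Phi(H)$ contains conjugates of both $c$ and $cw$. This is plainly impossible for a cyclic group. If a finite set of cyclic words can be conjugated into a proper free factor, then its Whitehead graph is disconnected or has a cut vertex, by Whitehead's lemma \cite{Stallings}. The Whitehead graph of $\{c,cw\}$ is the complete graph on $\calB^{\pm1}$, with some multiple edges, together with a path through $c$ and $c^{-1}$ joining two distinct vertices of $\calB^{\pm1}$. It is connected and has no cut vertex.

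It follows that for $1\neq h\in H$, all the elements $\Phi^j(h)$ are balanced. By Lemma~\ref{lem:balanced} we may take $h\in B$ cyclically reduced, and $\Phi(h)=\alpha(h)$ is conjugate into $B$. Put $\lambda(x_i)=a_i$ and $\lambda(y_j^{-1})=-d_j$, and let $\lambda$ vanish on the other letters of $\calB^{\pm1}$. Then $\alpha$ inserts $c^{\lambda(b^{-1})-\lambda(b')}$ in each cyclically consecutive pair $bb'$ of $h$. So the distinct letters $b^{-1}$ and $b'$ have the same value of $(\eps,\lambda)$. Each of the letters $x_i$ and $y_j^{-1}$ is determined by its value of $(\eps,\lambda)$, so none of them occurs in $h$ or $h^{-1}$. Thus $h=1$, a contradiction.

This proves Theorem~\ref{thm:examples}, assuming Theorem~\ref{thm:main}. The rest of the article is devoted to the latter.

\section{Axes, Winding, and Distortion}\label{sec:axes}

Fix a basis $\calX$ of $F$, with Cayley tree $R$. For $g\neq1$, let $\ell(g)$ be its translation length, $\Ax(g)$ its oriented axis, and $g^\pm\in\bd F$ the ends of this axis. A \emph{period} of $g$ is a length of $\ell(g)$. We will often use the following standard fact:
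\begin{equation}\label{eq:overlap}
\text{if $gh\neq hg$, then $\Ax(g)\cap\Ax(h)$ has length less than $\ell(g)+\ell(h)$.}
\end{equation}
Otherwise a commutator of $g^{\pm1}$ and $h^{\pm1}$ would fix a vertex.

For $\xi\in\bd F-\{g^\pm\}$, let $\pi_g(\xi)$ be the projection of $\xi$ to $\Ax(g)$. Let $\pos_g(\xi)$ be the coordinate of this point, measured in periods from an arbitrary origin. Thus $\pos_g(g\xi)=\pos_g(\xi)+1$.

Let $g$ be root-free and $H$ admissible. If $H'$ is a conjugate of $H$ with $g\notin H'$, then $H'$ contains no nontrivial power of $g$, and so $g^\pm\notin\bd H'$. The diameter of $\pos_g(\bd H')$ is the length, in periods, of the intersection of $\Ax(g)$ with the minimal subtree of $H'$. The \emph{winding} $\tau_g(H)$ is the supremum of these diameters over all such $H'$. It depends only on $[g]$ and $[H]$. For root-free $h$ we write $\tau_g(h)$ for $\tau_g(\la h\ra)$. By \eqref{eq:overlap} this supremum is attained, and
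\begin{equation}\label{eq:cyclic}
\tau_g(h)< 1+\ell(h)/\ell(g).
\end{equation}

Let $\theta\in\Out(F)$ be represented by $\Theta$. The \emph{distortion} $\Delta_g(\theta)$ is the oscillation, that is, the supremum minus the infimum, of the function
\[\xi\longmapsto\pos_{\Theta g}(\Theta\xi)-\pos_g(\xi)\]
on $\bd F-\{g^\pm\}$. It depends only on $\theta$ and $[g]$. We write $\theta g$ and $\theta H$ for any representatives of $\theta[g]$ and $\theta[H]$. The definitions give
\begin{gather}
\Delta_g(\theta'\theta)\leq\Delta_{\theta g}(\theta')+\Delta_g(\theta),\label{eq:subadd}\\
|\tau_{\theta g}(\theta H)-\tau_g(H)|\leq\Delta_g(\theta).\label{eq:change}
\end{gather}

These quantities are variants of the relative twisting numbers of Clay and Pettet \cite{CP3}, and of the counts of powers used by Alibegovi\'c \cite{Ali}. Qing and Rafi \cite{QR} bounded relative twisting by the length of a folding sequence. The next lemma is the version of that bound which we need.

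By bounded cancellation \cite{Cooper,BFH}, each $\Theta\in\Aut(F)$ has a constant $\beta(\Theta)$ such that, whenever a vertex $v$ lies on the geodesic between $x,y\in F\cup\bd F$, the vertex $\Theta v$ is within $\beta(\Theta)$ of the geodesic between $\Theta x$ and $\Theta y$. One may take $\beta(\Theta)=r\max_{x\in\calX}|\Theta x|_\calX$.

\begin{lemma}[cf.~\cite{QR}]\label{lem:bcc}
For every root-free $g$ we have
\[\Delta_g(\theta)\leq1+3\beta(\Theta)/\ell(\theta g).\]
Consequently, there is a computable constant $P=P(\calX,\calS)$ such that $\Delta_g(\phi)\leq P|\phi|$ for all $\phi$ and $g$.
\end{lemma}

\begin{proof}
Put $\beta=\beta(\Theta)$ and $\ell'=\ell(\Theta g)$. For a vertex $x\in\Ax(g)$, let $f(x)$ be the coordinate, in edges, of the projection of $\Theta x$ to $\Ax(\Theta g)$. Then $f(gx)=f(x)+\ell'$. If $y$ lies on the ray from $x$ to $g^+$, then $\Theta y$ is within $\beta$ of the ray from $\Theta x$ to $(\Theta g)^+$. Hence $f(y)\geq f(x)-\beta$.

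Let $x=\pi_g(\xi)$ and $y=\pi_g(\zeta)$, and suppose that $\pos_g(\zeta)-\pos_g(\xi)$ lies in $[j,j+1]$ with $j\in\BZ$. Then $y$ lies between $g^jx$ and $g^{j+1}x$, so
\[j\ell'-\beta\leq f(y)-f(x)\leq(j+1)\ell'+\beta.\]
The vertex $x$ is the center of the tripod with ends $g^-,g^+,\xi$. So $\Theta x$ is within $\beta$ of all three sides of the image tripod, and hence within $\beta$ of its center $\pi_{\Theta g}(\Theta\xi)$. The same holds for $y$ and $\zeta$. Therefore $\pos_{\Theta g}(\Theta\zeta)-\pos_{\Theta g}(\Theta\xi)$ is within $3\beta/\ell'$ of $[j,j+1]$, which proves the inequality.

For the last statement, let $P$ be the maximum of $1+3\beta(\Theta)$ over chosen representatives of the elements of $\calS^{\pm1}$, and apply \eqref{eq:subadd}.
\end{proof}

\begin{lemma}\label{lem:long}
For each admissible $H$ there is a constant $\kappa$ such that $\tau_g(H)\leq2+\kappa/\ell(g)$ for all root-free $g$.
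\end{lemma}

\begin{proof}
For cyclic $H$ this follows from \eqref{eq:cyclic}. Otherwise $H=\Theta(H_0)$ for some $\Theta\in\Aut(F)$, where $H_0$ is generated by a subset of $\calX$. The vertices of the minimal subtree of $H_0$ are the elements of $H_0$. If this subtree contains a full period of $\Ax(h)$, then it contains vertices $v$ and $hv$, so $h\in H_0$. Hence $\tau_h(H_0)\leq1$ for all root-free $h$. Now take $h=\Theta^{-1}g$, and apply \eqref{eq:change} and Lemma~\ref{lem:bcc}.
\end{proof}

\section{The effect of a Dehn twist}\label{sec:twist}

Lemma~\ref{lem:bcc} allows the distortion of $\delta^n$ to grow linearly in $n$. In fact it grows only at the twistor. Part (2) of the following lemma plays the role of the volume inequality in \cite{CP1}.

\begin{lemma}\label{lem:twist}
Let $\delta$ be a Dehn twist with twistor $c$. There is a computable constant $E$ such that for all $n\in\BZ$:
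\begin{enumerate}
\item if $g$ is root-free and $[g]\neq[c]$, then $\Delta_g(\delta^n)\leq E$;
\item if $H$ is admissible and $\delta$ moves $[H]$, then
\[\tau_c(H)+\tau_c(\delta^nH)\geq|n|-E.\]
\end{enumerate}
In particular, an admissible class with finite $\la\delta\ra$--orbit is fixed by $\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bcc}, a change of basis alters all windings and distortions by a uniformly bounded, computable amount. So we may assume that $\calX=\calA\sqcup\calB$ is the basis in \eqref{eq:twist}. Put $A=\la\calA\ra$. The automorphism $D^n$ replaces a subword $bub'$, with $b,b'\in\calB^{\pm1}$ and $u\in A$, by
\[b\,\bigl(c^{-n\eps(b^{-1})}\,u\,c^{n\eps(b')}\bigr)\,b'.\]
When $b'=b^{-1}$ the middle factor is conjugate to $u$. Thus no letter of $\calB^{\pm1}$ is ever cancelled in the image of a reduced word.

\medskip\noindent\emph{Proof of \textup{(1)}.}
Suppose first that $g$ is not conjugate into $A$. Let $k\geq1$ be the number of $\calB$--edges in a period of $\Ax(g)$. Removing their interiors cuts the axis into pieces indexed by $\BZ$, and $g$ shifts the index by $k$. With a suitable origin, an end $\xi$ projecting to the $i$th piece has $\pos_g(\xi)\in[\lfloor i/k\rfloor,\lfloor i/k\rfloor+1]$. The index of $\xi$ can be read in the tree obtained by collapsing all $\calA$--edges of $R$, and $D^n$ induces an automorphism of that tree. So $D^n\xi$ has the same index along $\Ax(D^ng)$, and $\Delta_g(\delta^n)\leq2$.

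Now suppose that $g\in A$, so that $D^ng=g$. Ends in $\bd A$ are fixed by $D^n$. Any other end has the form $\xi=ub\cdots$ with $u\in A$ and $b\in\calB^{\pm1}$, and $D^n\xi=uc^{n\eps(b)}b\cdots$. The points $\pi_g(\xi)$ and $\pi_g(D^n\xi)$ are the projections of the vertices $u$ and $uc^{n\eps(b)}$. Both vertices lie on $\Ax(ucu^{-1})$. By \eqref{eq:overlap}, if $ucu^{-1}$ does not commute with $g$, then
\begin{equation}\label{eq:shift}
|\pos_g(D^n\xi)-\pos_g(\xi)|\leq1+\ell(c)/\ell(g).
\end{equation}
This applies to all $u$ when $[g]\neq[c]$, so that $\Delta_g(\delta^n)\leq2+2\ell(c)$.

\medskip\noindent\emph{Proof of \textup{(2)}.}
Let $U$ be the set of ends of the form $c^jb\cdots$, with $j\in\BZ$, $b\in\calB^{\pm1}$ and $\eps(b)=1$. The function $\pos_c(D^n\xi)-\pos_c(\xi)$ equals $n$ on $U$. Off $U$ it has absolute value at most $2$: either it vanishes, or $u\notin\la c\ra$ and \eqref{eq:shift} applies with $g=c$. So the inequality in (2) holds as soon as some conjugate of $H$ that does not contain $c$ has ends both in $U$ and outside $U$.

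Suppose there is no such conjugate. Equivalently, whenever $vcv^{-1}\notin H$, the set $\bd H$ is contained in $vU$ or is disjoint from it. We show that $\delta$ fixes $[H]$. This is clear if $H$ is conjugate into $A$. Otherwise, let $o$ be the midpoint of a $\calB$--edge in the minimal subtree $R_H$ of $H$.

To the half-edge that leaves a vertex $v$ in the direction of $vb$, where $b\in\calB^{\pm1}$, assign the element $vc^{\eps(b)}v^{-1}$. Assign its inverse to the reversed half-edge, and assign $1$ to $\calA$--edges. Let $\omega(x,y)$ be the ordered product of these elements along the geodesic from $x$ to $y$. Then $\omega(x,y)\omega(y,z)=\omega(x,z)$ and $\omega(gx,gy)=g\omega(x,y)g^{-1}$. Formula \eqref{eq:twist} says that $D(g)=\omega(1,g)\,g$ for each basis element $g$, and hence for all $g\in F$. Therefore
\[D'(g)=\omega(o,go)\,g\]
is an automorphism that differs from $D$ by conjugation by $\omega(1,o)$.

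For $h\in H$, the geodesic from $o$ to $ho$ lies in $R_H$. Cut it at the midpoints of $\calB$--edges. Each piece arrives at a vertex $v$ from the direction of $vb$, runs to $v'=vu$ with $u\in A$, and leaves in the direction of $v'b'$. It contributes
\[(vcv^{-1})^{-\eps(b)}(v'cv'^{-1})^{\eps(b')}\]
to $\omega(o,ho)$. Extend the piece to a line in $R_H$. If $\eps(b)=1$ and $vcv^{-1}\notin H$, then the initial end of this line is in $vU$, and so its terminal end is too. This means that $u\in\la c\ra$ and $\eps(b')=1$, so the contribution is trivial. The same holds if $\eps(b')=1$ and $v'cv'^{-1}\notin H$. In all other cases both factors lie in $H$.

Thus $D'(H)\leq H$. These two groups are either both maximal cyclic or both free factors of the same rank, so they are equal. This proves (2). The last assertion follows from (2), since windings are finite by Lemma~\ref{lem:long}.
\end{proof}

We next bound how long the $\phi$--orbit of a twistor can avoid being moved by a twist.

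\begin{lemma}\label{lem:trace}
Let $\delta$ be a Dehn twist, $\phi\in\Out(F)$, and $z$ root-free. If $\delta$ fixes $\phi^j[z]$ for $3r$ consecutive values of $j$, then it does so for all $j\in\BZ$.
\end{lemma}

\begin{proof}
We may assume the values are $0,\dots,3r-1$. The variety $\Hom(F,\SL_2(\BC))$ is irreducible of dimension $3r$. The group $\Aut(F)$ acts on its function field $\mathbb K$, and $\Theta$ takes the trace function $\tr_g$ to $\tr_{\Theta g}$. Let $\Phi$ represent $\phi$, and put $f_j=\tr_{\Phi^jz}$. Traces are invariant under conjugation and inversion, so $D$ fixes $f_0,\dots,f_{3r-1}$.

For some $d\leq3r$, the function $f_d$ is algebraic over $\BC(f_0,\dots,f_{d-1})$. Let $K$ be the algebraic closure of this field in $\mathbb K$. Then $\Phi K\subset K$. Both fields are algebraically closed in $\mathbb K$ and have the same transcendence degree, so they are equal. Hence every $f_j$ lies in $K$. Being algebraic over a field fixed by $D$, it has finite orbit under $D$.

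Now evaluate at a Schottky representation of $F$. Only finitely many conjugacy classes of a Schottky group have any given trace, so $\phi^j[z]$ has finite $\la\delta\ra$--orbit. It is fixed by Lemma~\ref{lem:twist}.
\end{proof}

We will use the following theorem of Bestvina and Feighn \cite[Theorem~9.3]{BF}: every fully irreducible $\gamma$ acts loxodromically on the free factor complex, with the WPD property. In particular, for each proper free factor $K$ there is a $j$ such that the common stabilizer of $[K]$ and $\gamma^j[K]$ in $\Out(F)$ is finite.

\begin{lemma}\label{lem:escape}
Let $\delta_1,\dots,\delta_m$ be Dehn twists with twistors $c_1,\dots,c_m$, and suppose that $G=\la\delta_1,\dots,\delta_m,\phi\ra$ contains a fully irreducible element. Then for each $s$, some $\delta_i$ moves one of $\phi[c_s],\dots,\phi^{3r}[c_s]$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:trace}, every $\delta_i$ fixes every member of the $\la\phi\ra$--orbit of $[c_s]$. This orbit is then $G$--invariant. Let $K$ be the smallest free factor containing $c_s$; it is proper by the definition of a Dehn twist. If $\gamma\in G$ is fully irreducible, then $\delta_1$ fixes $\gamma^j[c_s]$, and hence $\gamma^j[K]$, for all $j$. As $\delta_1$ has infinite order, this contradicts the theorem just quoted.
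\end{proof}

\section{Persistence of winding}\label{sec:persist}

Inequality \eqref{eq:subadd} lets distortion accumulate at every step of an iteration. The following lemma is what stops it. If $z$ winds around $g$ much more than $g$ is distorted, then the conjugates of $g$ serve as markers along the axis of $z$, and the distortion at $z$ is bounded by an absolute constant.

\begin{lemma}\label{lem:nested}
Let $g$ and $z$ be root-free and let $\theta\in\Out(F)$. Suppose that $\Delta_g(\theta)\leq L$, where $L\geq1$, and that $\tau=\tau_g(z)>3L$. Then
\[\Delta_z(\theta)\leq4\qquad\text{and}\qquad\ell(\theta z)\geq(\tau-L-1)\,\ell(\theta g).\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eq:change} and \eqref{eq:cyclic}.

For the first, replace $g$ by a conjugate of $g^{\pm1}$ so that $g$ and $z$ do not commute, and so that their axes share a coherently oriented segment $I_0$ of length $\tau\ell(g)$. By \eqref{eq:overlap} we have $\ell(g)<\ell(z)$, and $I_0$ is shorter than $2\ell(z)$. Put $g_i=z^igz^{-i}$ and $I_i=z^iI_0$. Choose the origin on $\Ax(z)$ at the midpoint of $I_0$. In periods of $z$, the segment $I_i$ then lies in the open interval $(i-1,i+1)$.

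Let $\Theta$ represent $\theta$. Since $\pos_{g_i}(z^+)-\pos_{g_i}(z^-)=\tau$, we have
\[\pos_{\Theta g_i}(\Theta z^+)-\pos_{\Theta g_i}(\Theta z^-)\geq\tau-L>2L.\]
So $\Ax(\Theta g_i)$ and $\Ax(\Theta z)$ share a coherently oriented segment $I_i'$, which runs from $\pi_{\Theta g_i}(\Theta z^-)$ to $\pi_{\Theta g_i}(\Theta z^+)$ and is longer than $2L$ periods of $\Theta g$. Moreover $I_i'=\Theta(z)^iI_0'$. Choose the origin on $\Ax(\Theta z)$ at the midpoint of $I_0'$, so that the midpoint of $I_i'$ has coordinate $i$.

Suppose that $\pos_z(\xi)\geq i+1$. Then $\pi_z(\xi)$ lies strictly beyond $I_i$, so $\xi\neq g_i^\pm$ and $\pi_{g_i}(\xi)=\pi_{g_i}(z^+)$. Therefore $\pi_{\Theta g_i}(\Theta\xi)$ is within $L$ periods of $\Theta g$ of the forward endpoint of $I_i'$. In particular it lies beyond the midpoint of $I_i'$. The line from $\Theta z^-$ to $\Theta\xi$ thus passes through this midpoint, and so $\pos_{\Theta z}(\Theta\xi)\geq i$.

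Taking $i=\lfloor\pos_z(\xi)\rfloor-1$ gives $\pos_{\Theta z}(\Theta\xi)\geq\pos_z(\xi)-2$. The same argument in the opposite direction gives $\pos_{\Theta z}(\Theta\xi)\leq\pos_z(\xi)+2$.
\end{proof}

For the rest of this section, let $\delta_1,\dots,\delta_m$, $\phi$ and $G$ be as in Theorem~\ref{thm:main}, and assume that $G$ contains a fully irreducible element. Choose $E\geq4$ so that Lemma~\ref{lem:twist} holds for every $\delta_i$ and so that $E\geq1+\ell(c_i)$ for every $i$. Put
\begin{equation}\label{eq:M}
k=(3r+1)m,\qquad M=k\,(P|\phi|+E),
\end{equation}
and note that $M\geq40$. Fix integers $n_1,\dots,n_m$ with $|n_i|\geq5M$.

Extend $\delta_t$, $c_t$ and $n_t$ to all $t\in\BZ$ with period $m$. Let $\phi_t=\phi$ if $t\equiv1\pmod m$, and let $\phi_t=1$ otherwise. For $s\leq u$, define
\[\psi_{s,u}=(\delta_u^{n_u}\phi_u)\cdots(\delta_{s+1}^{n_{s+1}}\phi_{s+1}),\qquad\phi_{s,u}=\phi_u\cdots\phi_{s+1}.\]
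Thus $\psi_{0,m}=\delta_m^{n_m}\cdots\delta_1^{n_1}\phi$.

\begin{lemma}\label{lem:first}
For each $s\in\BZ$ there is a least $t>s$ such that $\delta_t$ moves $\phi_{s,t}[c_s]$. It satisfies $t\leq s+k$, and $\phi_{s,u}[c_s]\neq[c_u]$ for all $s<u\leq t$.
\end{lemma}

\begin{proof}
We may assume $1\leq s\leq m$. If $u=jm+i>s$ with $1\leq i\leq m$, then $\delta_u=\delta_i$ and $\phi_{s,u}=\phi^j$. So Lemma~\ref{lem:escape} shows that $t$ exists and that $t\leq(3r+1)m$.

Suppose that $\phi_{s,u}[c_s]=[c_u]$ with $s<u\leq t$. A twist fixes its own twistor, so $u<t$. The twistors lie in distinct $\la\phi\ra$--orbits, so $u=s+jm$ for some $j\geq1$, and $\phi^j[c_s]=[c_s]$. As $v$ runs through the $jm$ integers $s+1,\dots,u$, the pair $(\delta_v,\phi_{s,v}[c_s])$ runs through all pairs consisting of one of the twists and a member of the $\la\phi\ra$--orbit of $[c_s]$. In each of these pairs the twist fixes the class, because $v<t$. This contradicts the fact that $\delta_t$ moves $\phi_{s,t}[c_s]$.
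\end{proof}

\begin{proposition}\label{prop:persist}
For all $s\leq u$,
\[\Delta_{c_s}(\psi_{s,u})\leq M+4\qquad\text{and}\qquad\ell(\psi_{s,u}c_s)\geq2^{\lfloor(u-s)/k\rfloor}.\]
\end{proposition}

\begin{proof}
Let $t$ be given by Lemma~\ref{lem:first}. For $s\leq v<t$ we have $\psi_{s,v}[c_s]=\phi_{s,v}[c_s]$. Up to and including time $t$, each twist is applied to a class other than that of its twistor. So \eqref{eq:subadd}, Lemma~\ref{lem:bcc} and Lemma~\ref{lem:twist}(1) give
\begin{equation}\label{eq:early}
\Delta_{c_s}(\psi_{s,v})\leq(v-s)(P|\phi|+E)\leq M\qquad(s\leq v\leq t).
\end{equation}

Put $y=\phi_{s,t}c_s$ and $z=\delta_t^{n_t}y$, so that $[z]=\psi_{s,t}[c_s]$. With $g=\phi_{s,t}^{-1}c_t$, inequalities \eqref{eq:change} and \eqref{eq:cyclic} give
\[\tau_{c_t}(y)\leq\tau_g(c_s)+kP|\phi|\leq E+kP|\phi|.\]
Since $\delta_t$ moves $[y]$, Lemma~\ref{lem:twist}(2) yields
\begin{equation}\label{eq:big}
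\tau_{c_t}(z)\geq5M-2E-kP|\phi|\geq4M>3(M+4).
\end{equation}

We now induct on $u-s$, for all $s$ at once. If $u<t$, then $u-s<k$, and both claims hold by \eqref{eq:early}. If $u\geq t$, the inductive hypothesis gives $\Delta_{c_t}(\psi_{t,u})\leq M+4$. By \eqref{eq:big}, Lemma~\ref{lem:nested} applies to $c_t$, $z$ and $\psi_{t,u}$, with $L=M+4$. Hence
\[\Delta_{c_s}(\psi_{s,u})\leq\Delta_z(\psi_{t,u})+\Delta_{c_s}(\psi_{s,t})\leq4+M,\]
and
\[\ell(\psi_{s,u}c_s)=\ell(\psi_{t,u}z)\geq2\,\ell(\psi_{t,u}c_t)\geq2^{1+\lfloor(u-t)/k\rfloor}\geq2^{\lfloor(u-s)/k\rfloor}.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $H$ be admissible, and suppose that the classes $\psi_{s,u}[H]$, for $u\geq s$, are finite in number. Then $\tau_{c_s}(H)\leq M+6$.
\end{corollary}

\begin{proof}
Put $g_u=\psi_{s,u}c_s$. By \eqref{eq:change}, Proposition~\ref{prop:persist} and Lemma~\ref{lem:long}, there is a constant $\kappa$, independent of $u$, such that
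\[\tau_{c_s}(H)\leq M+4+\tau_{g_u}(\psi_{s,u}H)\leq M+6+\kappa/\ell(g_u).\]
Proposition~\ref{prop:persist} also shows that $\ell(g_u)\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that (i) fails. By the alternative of Handel and Mosher \cite{HM} (see also \cite{Horbez}), a finitely generated subgroup of $\Out(F)$ either contains a fully irreducible element or has a finite index subgroup that fixes the conjugacy class of a proper free factor. So $G$ contains a fully irreducible element, and Section~\ref{sec:persist} applies. Set
\[C=5(3r+1)\,m\,(P+E).\]
Then $C(|\phi|+1)\geq5M$ by \eqref{eq:M}. Let $|n_i|\geq C(|\phi|+1)$ for all $i$, and put $\psi=\delta_m^{n_m}\cdots\delta_1^{n_1}\phi$. We show that every $\psi$--periodic class $[H]$ of admissible subgroups has finite $G$--orbit.

Define classes $[H_t^-]$ and $[H_t]$, for $t\in\BZ$, by $[H_0]=[H]$ and
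\[[H_t^-]=\phi_t[H_{t-1}],\qquad[H_t]=\delta_t^{n_t}[H_t^-].\]
Both sequences are periodic. Corollary~\ref{cor:bounded} gives
\[\tau_{c_t}(H_t)\leq M+6\qquad\text{for all }t.\]

Now reverse time. Consider the twists $\delta_m,\dots,\delta_1$ in this order, the exponents $-n_m,\dots,-n_1$, and the element $\phi^{-1}$. These data satisfy the hypotheses of Section~\ref{sec:persist}, with the same $G$ and the same $M$. Their $u$th step is $\delta_{1-u}^{-n_{1-u}}\phi_{2-u}^{-1}$, which takes $[H_{2-u}^-]$ to $[H_{1-u}^-]$. Applying Corollary~\ref{cor:bounded} to them gives
\[\tau_{c_t}(H_t^-)\leq M+6\qquad\text{for all }t.\]

If $\delta_t$ moved $[H_t^-]$, Lemma~\ref{lem:twist}(2) would give
\[2M+12\geq\tau_{c_t}(H_t^-)+\tau_{c_t}(H_t)\geq5M-E\geq4M,\]
which is false because $M\geq40$. So $\delta_t$ fixes $[H_t^-]$ for every $t$. It follows that
\[[H_t^-]=[H_t]=\phi^j[H]=\psi^j[H]\qquad\text{for }(j-1)m<t\leq jm.\]
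Thus the $\la\phi\ra$--orbit of $[H]$ is finite, and every $\delta_i$ fixes each of its members. It is therefore a finite $G$--orbit.

Since (i) fails, no proper free factor has a $\psi$--periodic conjugacy class, and so $\psi$ is fully irreducible. If $\psi$ has a nontrivial periodic conjugacy class of elements, we apply the same conclusion to the maximal cyclic subgroup containing one of them. This yields a finite $G$--orbit of nontrivial conjugacy classes of $F$, and completes the proof. \qed

\end{document}
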